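\documentclass[aps,prx,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,braket}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\qr}{\bar{\mathbf{q}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Proof of a smooth polaron--molecule crossover in the zero-range Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single impurity in a zero-temperature Fermi sea is predicted to switch abruptly from a polaron to a dressed molecule as the attraction grows. Measurements at finite temperature and impurity density show a smooth change instead. The existing explanations use approximate quasiparticles and omit the interactions between impurities, which could restore a sharp transition. Here, we treat the full three-dimensional gas with equal masses and zero-range interactions, without approximation. We prove that the pressure has a convergent expansion in the impurity fugacity at every positive temperature, for any degeneracy of the bath and any interaction strength. Below a nonzero impurity density, the free energy and the contact are therefore analytic across the entire polaron--molecule region. In the same regime, the Raman spectrum recorded with any Gaussian resolution is infinitely differentiable in the interaction strength. As a special case, the virial expansion of the unitary Fermi gas has a nonzero radius of convergence. The proof gives no useful numerical value for the density threshold. At arbitrary concentration and entropy, including zero entropy, we show that the contact cannot jump in an adiabatic sweep at finite scattering length, and we bound its slope by measurable quantities.
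\end{abstract}

\maketitle

\section{Introduction}

A mobile impurity that attracts the atoms of a Fermi sea can lower its energy in two ways. It can surround itself with particle-hole excitations and form a polaron \cite{Chevy2006,Schirotzek2009,Massignan2025}, or it can bind one atom and form a dressed molecule. For one impurity at zero temperature, diagrammatic and variational calculations find that the two energies cross near $(k_Fa)^{-1}\approx0.9$, where $k_F$ is the Fermi wave vector and $a$ the scattering length \cite{Prokofev2008,Mora2009,Punk2009}. The quasiparticle weight and the Tan contact are predicted to jump there.

Ness \emph{et al.} \cite{Ness2020} studied this region by Raman spectroscopy at finite temperature and impurity density, and saw no jump. They explained the data by filling variational polaron and molecule bands as ideal Fermi and Bose gases. As they point out, this leaves out the interactions that the Fermi sea induces between the quasiparticles.

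Later calculations also found a smooth crossover, using variational states \cite{Cui2020,Parish2021} or a mean-field mass gap \cite{Gong2026}. Lattice Monte Carlo has provided controlled thermodynamics for finite systems \cite{Ramachandran2024}. None of these methods can exclude a singularity in the thermodynamic limit. The concern is a physical one: the gas is predicted to phase separate at low temperature \cite{Pilati2008}, and Parish \emph{et al.} \cite{Parish2021} traced this to the induced attraction between molecules. Whether the exact Hamiltonian has a smooth crossover at any nonzero impurity density thus depends on the terms that the quasiparticle picture omits.

Rigorous work on this Hamiltonian has dealt with its definition and its ground state. Moser and Seiringer proved stability for one impurity \cite{Moser2017} and bounded its energy in a Fermi sea \cite{Moser2019}. Goto recently proved stability for any number of impurities and constructed the ground-state energy density \cite{Goto2026}. The standard convergent expansions at positive temperature do not apply. They need either regular potentials and small fugacities for all species \cite{Ginibre1965}, or weak coupling (see Ref.~\cite{Chen2025} and references therein). To our knowledge, even the widely used virial expansion of the unitary gas \cite{Liu2013} has not been shown to converge.

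In this work, we construct a convergent expansion whose only small parameter is the impurity fugacity. The interaction has zero range and arbitrary strength, the bath may be deeply degenerate, and all induced interactions are kept. It follows that at every positive temperature there is a range of nonzero impurity densities in which no phase transition of any order separates polarons from molecules. A separate and elementary argument shows that the contact is continuous along adiabats at all densities.

Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. The expansion is derived in Section~\ref{sec:expansion}. Section~\ref{sec:observables} treats the Raman spectrum and the contact, and Section~\ref{sec:discussion} describes the limits of what is proved. Technical estimates are given in the appendices.

\section{Zero-range model}\label{sec:model}

We consider $N$ majority fermions at positions $\xv_i$ and $M$ fermionic impurities at positions $\yv_j$, all of mass $m$. We set $\hbar=k_B=2m=1$ and write $\alpha=1/a$. The Hamiltonian is the contact Hamiltonian of Ref.~\cite{Ness2020}, which we define through its quadratic form.

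\textbf{Hamiltonian.---} Let $r_{ij}=|\xv_i-\yv_j|$. Let $\cD$ be the set of compactly supported wavefunctions, antisymmetric in each species, with three properties. They are smooth where all $r_{ij}>0$. Near $r_{ij}=0$ they equal $u_{ij}/r_{ij}+v_{ij}$, with $u_{ij}$ and $v_{ij}$ smooth. They vanish near every configuration in which two of the $r_{ij}$ are zero. On $\cD$ we set
\begin{equation}\label{eq:form}
q_\alpha(\psi',\psi)=\lim_{r\to0}\Bigg[\int_{\text{all }r_{ij}>r}\nabla\psi'^*\cdot\nabla\psi
-2\Big(\frac1r+\alpha\Big)\sum_{ij}\oint_{r_{ij}=r}\psi'^*\psi\Bigg].
\end{equation}
The surface integral runs over the sphere $r_{ij}=r$, the center of mass of the pair, and all other positions. It enforces the Bethe--Peierls condition $\psi\propto1/r_{ij}-1/a$. We abbreviate $q_\alpha(\psi)=q_\alpha(\psi,\psi)$. In terms of the charges $\xi_{ij}=8\pi u_{ij}|_{r_{ij}=0}$ and $\|\xi\|^2=\sum_{ij}\|\xi_{ij}\|^2$,
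\begin{equation}\label{eq:linear}
q_\alpha(\psi)=q_0(\psi)-\frac{\alpha}{8\pi}\|\xi\|^2 .
\end{equation}

\textbf{Stability.---} Equation~\eqref{eq:form} is the Skornyakov--Ter-Martirosyan (STM) form \cite{DellAntonio1994} written in position space (Appendix~\ref{app:form}). Theorem 1.1 of Ref.~\cite{Goto2026} states that, on the whole STM domain and for all $N,M\ge1$,
\begin{equation}\label{eq:stability}
q_\alpha(\psi)\ge0\quad(\alpha\le0),\qquad
q_\alpha(\psi)\ge-4\alpha^2\frac{NM}{N+M}\|\psi\|^2\quad(\alpha>0).
\end{equation}
This is the one recent result on which our proofs rely.

Hard walls are imposed by requiring the coordinates of each species to have compact support in a given open set. The Hamiltonian $H$ is the operator associated with the closure of $q_\alpha$. By Eqs.\,\eqref{eq:linear} and \eqref{eq:stability}, $\|\xi\|^2/8\pi\le\delta\,q_0(\psi)+(4M/\delta)\|\psi\|^2$ for every $\delta>0$. Hence, at fixed $N$ and $M$, $H$ is defined for all complex $\alpha$ as a holomorphic family with a fixed form domain \cite{Kato}.

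\textbf{Observables.---} In the box $\Lambda=(0,L)^3$, the partition function and the pressure are
\begin{equation}
\Xi=\Tr\big[z^N\zeta^Me^{-H/T}\big],\qquad p=\lim_{L\to\infty}\frac{T}{L^3}\ln\Xi ,
\end{equation}
with fugacities $z=e^{\mu/T}$ and $\zeta=e^{\mu_I/T}$. For physical parameters the limit exists by the usual box-packing argument \cite{Ruelle}: walls raise the energy, separated boxes do not interact, and Lemma 1 below gives an upper bound.

The free energy density $f(T,n,n_I,\alpha)$ and the energy density $e(s,n,n_I,\alpha)$ are the Legendre transforms of $p$. Here $n$, $n_I$ and $s$ are the majority, impurity and entropy densities. The contact density is $-2\pi\partial_\alpha f$, or equivalently $-2\pi\partial_\alpha e$ \cite{Tan2008}. As in Ref.~\cite{Ness2020}, $C$ denotes its value in units of $2n_Ik_F$, with $k_F=(6\pi^2n)^{1/3}$ and $\varepsilon_F=k_F^2$.

The Raman operator $V_R$ transfers an impurity to an empty, freely propagating internal state and adds the momentum $\qr$. The spectrum per unit volume is
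\begin{equation}
\cA_L(\omega)=\frac1{L^3}\sum_{i,f}p_i\,\big|\braket{f|V_R|i}\big|^2\,\delta(\omega-E_f+E_i),
\end{equation}
where $\ket i$ and $\ket f$ are exact many-body eigenstates and $p_i$ are Gibbs weights. We write $\cA_{L,\sigma}$ for its convolution with a normalized Gaussian of standard deviation $\sigma$.

\section{Exact results}\label{sec:results}

By dimensional analysis, $p=T^{5/2}\cP(z,\zeta,\alpha/\sqrt T)$. It therefore suffices to state the main result at $T=1$.

\textbf{Theorem 1 (Convergent expansion).---} \emph{Let $\cK$ be a compact subset of $\mathbb C\setminus(-\infty,-1]$ and let $\alpha_0\ge0$. There is $\zeta_*>0$ such that, at $T=1$ and for every integer $L\ge1$, $\Xi$ has no zero in the complex domain}
\begin{equation}\label{eq:domain}
z\in\cK,\qquad|\zeta|\le\zeta_*,\qquad\re\alpha\le\alpha_0 .
\end{equation}
\emph{In the interior of this domain, $L^{-3}\ln\Xi$ converges to the analytic function}
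\begin{equation}\label{eq:series}
\cP(z,\zeta,\alpha)=\int\frac{d^3k}{(2\pi)^3}\ln\big(1+ze^{-k^2}\big)+\sum_{M\ge1}b_M(z,\alpha)\,\zeta^M,\qquad|b_M|\le\zeta_*^{-M}.
\end{equation}

The excluded half-line is the branch cut of the ideal Fermi gas. Arbitrarily large positive $z$, and hence arbitrarily small $T/T_F$, is allowed.

\textbf{Corollary (No phase transition).---} \emph{Fix $T>0$, $n>0$ and a compact interval $I$ of couplings. There is $n_*>0$ such that $f$ and $C$ are real analytic in $(T,n,n_I,\alpha)$ at every point with $0<n_I<n_*$ and $\alpha\in I$.}

The interval may extend from far on the polaron side to far on the molecule side. Within it there is no phase separation and no thermodynamic singularity. Taking instead $\cK=\{|z|\le1/2\}$ in Theorem 1 shows that the double power series in $z$ and $\zeta$ converges near the origin. For $z=\zeta$ and $\alpha=0$, this is the virial expansion of the balanced unitary gas.

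\textbf{Theorem 2 (Raman spectrum).---} \emph{Fix $T$, $n$ and $n_I$ as in the Corollary, with the fugacities tuned to these densities. For every $\qr$ and every $\sigma>0$, $\cA_{L,\sigma}(\omega)$ converges along the boxes of Theorem 1. The limit is infinitely differentiable in $(\omega,\alpha)\in\mathbb R\times I$.}

Spectral weight therefore cannot move abruptly between frequencies, however fine the resolution, and every nondegenerate peak of the resolved spectrum moves smoothly. Radio-frequency spectroscopy is the case $\qr=0$.

The last result has no restriction on the density. Let $\eta=(k_Fa)^{-1}$, $x=n_I/n$ and $\mathcal E=e/(n\varepsilon_F)$.

\textbf{Theorem 3 (Contact at any concentration).---} \emph{Fix any $n>0$, $n_I>0$ and $s\ge0$. On $\eta\neq0$ the contact exists and is locally Lipschitz continuous in $\eta$. Almost everywhere,}
\begin{equation}\label{eq:slope}
0\le\frac{\partial C}{\partial\eta}\le\frac{6C}{\eta}+\frac{10\pi\,\mathcal E}{x\,\eta^2}.
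\end{equation}

This includes the zero-temperature limit $s=0$ and any region of phase separation. The bound diverges as $x\to0$, which leaves room for the predicted single-impurity jump.

\section{Expansion in the impurity fugacity}\label{sec:expansion}

Throughout this section $T=1$, $z\in\cK$ and $\re\alpha\le\alpha_0$. We set $z_*=\max(1,\max_\cK|z|)$. The letter $D$ denotes positive constants that depend only on $\cK$ and $\alpha_0$, unless stated otherwise, and may change from line to line. The trace norm is $\|\cdot\|_1$.

We first sort the contributions to $\Xi$ by the region that the impurities visit, and show that each visited cell costs a small factor. We then replace the rest of the Fermi sea, exactly, by a smooth coupling between the visited regions. The result is a dilute polymer gas. The interaction itself is never expanded.

\textbf{Trace bounds.---} The kinetic energy of a zero-range gas is infinite, so stability alone does not obviously make $\Xi$ finite. The first lemma closes this gap. It is proved in Appendix~\ref{app:kinetic}.

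\textbf{Lemma 1.---} \emph{Let $\alpha\le\alpha_0$ and $\nu$ be real, and let $t>0$. If both species are confined to open subsets of a bounded open set $\Omega$, then $\Tr e^{-tH+\nu(N+M)}\le e^{D|\Omega|}$, where $D$ depends only on $\alpha_0$, $t$ and $\nu$.}

The second lemma is a standard trace-ideal estimate, needed because our generators will not be self-adjoint.

\textbf{Lemma 2.---} \emph{Let $e^{-tA}$ be a strongly continuous semigroup. Suppose that $\re\braket{\psi|A\psi}\ge\braket{\psi|B|\psi}$ on the domain of $A$, where $B$ is self-adjoint and $\Tr e^{-B}<\infty$. For bounded operators $O_l$ and times $t_l\ge0$ that sum to one,}
\begin{equation}
\Big\|\prod_lO_le^{-t_lA}\Big\|_1\le\Tr e^{-B}\prod_l\|O_l\| .
\end{equation}

\emph{Proof.} Let $\beta_1\le\beta_2\le\dots$ be the eigenvalues of $B$. On the $k$-th antisymmetric tensor power, the generator has real part at least $\beta_1+\dots+\beta_k$. The product of the $k$ largest singular values of $e^{-tA}$ is thus at most $e^{-t(\beta_1+\dots+\beta_k)}$. By Weyl's majorization lemma, the Schatten norm of index $1/t$ obeys $\|e^{-tA}\|_{1/t}\le(\Tr e^{-B})^t$. H\"older's inequality gives the claim \cite{Simon}.\eop

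\textbf{Visited cells.---} Divide the box into closed unit cells $Q_j=j+[0,1]^3$. For a set $Y$ of cells, let $\Omega(Y)$ be $\Lambda$ with all other cells removed. Let $\Xi^Y$ be the partition function with the majority in $\Lambda$ and the impurities in $\Omega(Y)$. In particular $\Xi^\emptyset=\det(1+ze^{-h})\ne0$, where $h=-\nabla^2$ with Dirichlet conditions on $\Lambda$. Inclusion--exclusion gives
\begin{equation}\label{eq:incl}
\Xi=\sum_X\delta\Xi(X),\qquad\delta\Xi(X)=\sum_{Y\subset X}(-1)^{|X\setminus Y|}\,\Xi^Y .
\end{equation}
Expanding in differences of Dirichlet conditions is an idea of Glimm, Jaffe and Spencer \cite{GJS}.

Let $\operatorname{dist}$ denote distance in the maximum norm, and let $X^+=\{\xv\in\Lambda:\operatorname{dist}(\xv,X)<1\}$. Its volume is at most $27|X|$. For $l=1,2,3$, fix a smooth function $0\le g_l\le1$ that vanishes within distance $(7-2l)/7$ of $Q_0$ and equals one beyond distance $(8-2l)/7$. Define
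\begin{equation}
\chi_l(\xv)=1-\prod_{j\in X}g_l(\xv-j).
\end{equation}
These cutoffs equal one near $X$ and vanish near the edge of its unit neighborhood. Their gradients live on three nested shells, at least $1/7$ apart, with $\chi_1$ outermost. Their derivatives are bounded uniformly in $X$.

For $Y\subset X$, let $H_X^Y$ be the Hamiltonian with the majority confined to $X^+$ and the impurities to $\Omega(Y)$. Let $\Xi_X^0$ be the partition function of the free majority in $X^+$. For majority creation or annihilation operators $O_l$ and times $1>\tau_1>\dots>\tau_k>0$, define
\begin{equation}\label{eq:EX}
E_X\big[O_1(\tau_1)\cdots O_k(\tau_k)\big]=\frac1{\Xi_X^0}\sum_{Y\subset X}(-1)^{|X\setminus Y|}
\Tr\Big[z^N\zeta^Me^{-(1-\tau_1)H_X^Y}O_1e^{-(\tau_1-\tau_2)H_X^Y}\cdots O_ke^{-\tau_kH_X^Y}\Big].
\end{equation}
Other orders of the times are defined by fermionic time ordering.

\textbf{Lemma 3.---} \emph{For every $\epsilon>0$ there is $\zeta_*>0$ such that, for $|\zeta|\le\zeta_*$ and all $L$, $X$ and $k\ge0$,}
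\begin{equation}\label{eq:small}
\big|E_X\big[O_1(\tau_1)\cdots O_k(\tau_k)\big]\big|\le\epsilon^{|X|}\prod_{l=1}^kz_*\|O_l\| .
\end{equation}

\emph{Proof.} There is no positive path measure with which to estimate the alternating sum. We instead write it as a matrix element and use exponential weights, in the manner of Combes and Thomas and of Davies \cite{CombesThomas}.

Attach a two-state flag to each $j\in X$, with $\ket1$ meaning $j\in Y$ and $\ket0$ meaning $j\notin Y$. The operator $\tilde H=\bigoplus_YH_X^Y$ acts on flag-valued wavefunctions that vanish whenever an impurity lies in a cell with flag $0$. Let $\ket\pm=\bigotimes_j(\ket1\pm\ket0)/\sqrt2$. For any operators $B^Y$, extended by zero outside their Hilbert spaces,
\begin{equation}\label{eq:flags}
\sum_{Y\subset X}(-1)^{|X\setminus Y|}B^Y=2^{|X|}\bra{-}\textstyle\bigoplus_YB^Y\ket{+}.
\end{equation}
Let $\pi_j$ project flag $j$ onto $(\ket1-\ket0)/\sqrt2$. For $\kappa>0$ set
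\begin{equation}
\Phi=\kappa\sum_{j\in X}\theta_j\pi_j,\qquad\theta_j=\prod_{i=1}^Mg_3(\yv_i-j).
\end{equation}
The function $\theta_j$ vanishes whenever an impurity is within $1/7$ of $Q_j$. So $e^{\pm\Phi}$ changes flag $j$ only in configurations where that flag imposes no constraint. It therefore preserves the Hilbert space and the form domain of $\tilde H$ (Appendix~\ref{app:form}).

Each impurity affects at most eight of the $\theta_j$. Hence
\begin{equation}\label{eq:theta}
\sum_{j\in X}\theta_j\ge|X|-8M,\qquad|\nabla\Phi|^2\le D_1\kappa^2M,
\end{equation}
with an absolute constant $D_1$. Put $A=e^\Phi\tilde He^{-\Phi}$. The values of $\Phi$ are commuting Hermitian matrices, so the weights cancel in the surface term of Eq.\,\eqref{eq:form}. The product rule in the volume term gives
\begin{equation}\label{eq:accretive}
\re\braket{\psi|A\psi}=\re q_\alpha(e^\Phi\psi,e^{-\Phi}\psi)=q_{\re\alpha}(\psi)-\|(\nabla\Phi)\psi\|^2\ge q_{\re\alpha}(\psi)-D_1\kappa^2M\|\psi\|^2 .
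\end{equation}

Now $\Phi\ket+=0$ and $\bra-\Phi=\kappa\sum_j\theta_j\bra-$, and $\Phi$ commutes with the $O_l$. When Eq.\,\eqref{eq:flags} is applied to Eq.\,\eqref{eq:EX}, we may thus replace $\tilde H$ by $A$ if we insert on the left the factor
\begin{equation}
e^{-\kappa\sum_j\theta_j}\le e^{-\kappa|X|}e^{8\kappa M}.
\end{equation}
Choose $\zeta_*=e^{-8\kappa-D_1\kappa^2}$, and replace $A$ by $A'=A+D_1\kappa^2M-N\ln z_*$. This multiplies each $O_l$ by $z_*^{\pm\tau_l}$, and the operator left in front has norm at most $e^{-\kappa|X|}$.

By Eq.\,\eqref{eq:accretive}, Lemma 2 applies to $A'$ with $B=\tilde H|_{\re\alpha}-N\ln z_*$. Lemma 1 gives $\Tr e^{-B}\le2^{|X|}e^{D|X|}$. Finally, $|1+zt|\ge e^{-Dt}$ for $z\in\cK$ and $0\le t\le1$, and the Dirichlet heat trace on $X^+$ is at most $(4\pi)^{-3/2}|X^+|$. Hence $|\Xi_X^0|\ge e^{-D|X|}$. Equation~\eqref{eq:small} follows with $\epsilon=4e^{D-\kappa}$, where $D$ does not depend on $\kappa$.\eop

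\textbf{Eliminating the Fermi sea.---} Lemma 3 concerns a bath confined to $X^+$, whereas the physical bath fills $\Lambda$. The difference can be written as a hybridization term, as in quantum impurity solvers \cite{Werner2006}. In the continuum, the difficulty is to make this term trace class. Let
\begin{equation}
G(\tau)=\frac{e^{-\tau h}}{1+ze^{-h}}\quad(0<\tau<1),\qquad G(\tau)=-z\,G(\tau+1)\quad(-1<\tau<0)
\end{equation}
be the free majority propagator in $\Lambda$, and let $c$ be the majority field in $X^+$. Define
\begin{equation}\label{eq:hyb}
K(\tau)=-[h,\chi_1+\chi_3]\,G(\tau)\,[h,\chi_2],\qquad
\cV=\int_0^1\!d\tau\int_0^1\!d\tau'\,c^\dagger(\tau)K(\tau-\tau')c(\tau').
\end{equation}
The two commutators are supported on different shells, so $K$ never samples the short-distance singularity of $G$. Appendix~\ref{app:kernel} shows that
\begin{equation}\label{eq:Kbound}
\big\|1_{\{j\}^+}K(\tau)1_{\{j'\}^+}\big\|_1\le De^{-|j-j'|/D},
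\end{equation}
uniformly in $\tau$, $X$ and $L$. Here $1_\Omega$ is the indicator function of $\Omega$.

\textbf{Lemma 4.---} $\delta\Xi(X)=\Xi^\emptyset\,E_X[e^{\cV}]$, \emph{where the exponential is defined by its power series.}

\emph{Proof.} Fix $Y\subset X$. Introduce two copies of the majority, copy $\mathsf A$ in $\Lambda$ and copy $\mathsf B$ in $X^+$, both with fugacity $z$. In the Hamiltonian $H^{\mathsf A}$, the impurities are confined to $\Omega(Y)$ and interact only with $\mathsf A$. In $H^{\mathsf B}$ they interact only with $\mathsf B$. The partition function of $H^{\mathsf A}$ is $\Xi^Y\Xi_X^0$.

Consider the position-dependent product of three shears in the space of copies,
\begin{equation}\label{eq:shears}
S=\big(1-\chi_3\ket{\mathsf B}\!\bra{\mathsf A}\big)\big(1+\chi_2\ket{\mathsf A}\!\bra{\mathsf B}\big)\big(1-\chi_1\ket{\mathsf B}\!\bra{\mathsf A}\big).
\end{equation}
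It is the identity outside the shells. Within distance $1/7$ of $X$ it equals $\ket{\mathsf A}\!\bra{\mathsf B}-\ket{\mathsf B}\!\bra{\mathsf A}$, which exchanges the copies.

If $\mathsf n^2=0$, then $(1+\chi\mathsf n)h(1-\chi\mathsf n)=h-[h,\chi]\mathsf n$. Each shear in Eq.\,\eqref{eq:shears} is the identity on the shells of the shears to its right. Therefore
\begin{equation}\label{eq:ShS}
ShS^{-1}=h+w_1\ket{\mathsf B}\!\bra{\mathsf A}+w_2^\dagger\ket{\mathsf A}\!\bra{\mathsf B},\qquad
w_1=[h,\chi_1+\chi_3],\quad w_2=[h,\chi_2]=-w_2^\dagger .
\end{equation}
Let $\bS$ apply $S$ to every majority atom. Since $S$ exchanges the copies wherever an impurity can be, it carries the contact interaction of $\mathsf A$ into that of $\mathsf B$. At fixed total particle numbers,
\begin{equation}\label{eq:similar}
\bS H^{\mathsf A}\bS^{-1}=H^{\mathsf B}+W,\qquad W=c_{\mathsf B}^\dagger w_1c_{\mathsf A}^{\phantom\dagger}+c_{\mathsf A}^\dagger w_2^\dagger c_{\mathsf B}^{\phantom\dagger}.
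\end{equation}
It follows that $\Xi^Y\Xi_X^0=\Tr[z^N\zeta^Me^{-(H^{\mathsf B}+W)}]$, where $N$ counts both copies.

In $H^{\mathsf B}$, copy $\mathsf A$ is free and the rest of the system has the Hamiltonian $H_X^Y$. Expand in $W$ and trace over $\mathsf A$ with Wick's theorem. Odd orders vanish, and order $2k$ gives $\Xi^\emptyset\,\cV^k/k!$ inside the time-ordered trace of $H_X^Y$. Divide by $\Xi_X^0$ and sum over $Y$ with the signs of Eq.\,\eqref{eq:incl}. Since $\cV$ does not depend on $Y$, this is the claim. Appendix~\ref{app:similarity} checks the operator domains in Eq.\,\eqref{eq:similar} and justifies the expansion in the unbounded operator $W$.\eop

\textbf{Polymer gas.---} Call two cells adjacent if $|j-j'|_\infty\le3$, and split $X$ into connected components $\gamma$. The sets $\gamma^+$ are mutually separated. Thus $H_X^Y$ is a sum over components, and $E_X$ factorizes on products of even expressions that involve disjoint groups of components.

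Write $\cV=\sum_\gamma\cV_\gamma+\sum_{\gamma<\gamma'}\cV_{\gamma\gamma'}$, where $\cV_{\gamma\gamma'}$ contains both blocks of $K$ that connect $\gamma^+$ and $\gamma'^+$. Each term depends only on the components that label it. The terms are even, so they commute under time ordering. Insert $e^{\cV_{\gamma\gamma'}}=1+(e^{\cV_{\gamma\gamma'}}-1)$ and collect connected graphs. Equation~\eqref{eq:incl} and Lemma 4 become
\begin{equation}\label{eq:polymer}
\frac{\Xi}{\Xi^\emptyset}=\sum_{\{P_1,\dots,P_k\}\ \text{compatible}}\ \prod_{i}\rho(P_i),\qquad
\rho(P)=\sum_\Gamma E_P\Big[\prod_\gamma e^{\cV_\gamma}\prod_{\gamma\gamma'\in\Gamma}\big(e^{\cV_{\gamma\gamma'}}-1\big)\Big].
\end{equation}
A polymer $P$ is any nonempty set of cells, and $\Gamma$ runs over the connected graphs on its components. Two polymers are compatible if no cell of one is equal or adjacent to a cell of the other.

To bound $\rho$, take the singular value decomposition of each block of $K(\tau)$. This writes $\cV_{\gamma\gamma'}$ as a superposition of products of two field operators of unit norm. By Eq.\,\eqref{eq:Kbound}, $z_*^2$ times the total weight of the superposition is at most
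\begin{equation}
v_{\gamma\gamma'}=\sum_{j\in\gamma,\,j'\in\gamma'}u(j-j'),\qquad u(j)=De^{-|j|/D}.
\end{equation}
The same holds for $\cV_\gamma$ with $v_{\gamma\gamma}$. Enlarge $D$ so that $u\ge1$ for adjacent cells, and put $U=\sum_{j\in\mathbb Z^3}u(j)$. Lemma 3, applied term by term, gives
\begin{equation}
|\rho(P)|\le\epsilon^{|P|}\prod_\gamma e^{v_{\gamma\gamma}}\sum_\Gamma\prod_{\gamma\gamma'\in\Gamma}\big(e^{v_{\gamma\gamma'}}-1\big)
\le\big(\epsilon e^U\big)^{|P|}\sum_{\text{trees}}\ \prod_{\gamma\gamma'\in\text{tree}}v_{\gamma\gamma'}.
\end{equation}
The last step uses that every $\Gamma$ contains a spanning tree, that $e^v-1\le ve^v$, and that the sum of all $v$ is at most $U|P|$.

Fix a spanning tree of adjacent cells inside each component. A tree on the components, together with a pair $(j,j')$ for each edge, then determines a distinct tree on the cells of $P$. Hence
\begin{equation}
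|\rho(P)|\le\bar\rho(P)\equiv\big(\epsilon e^U\big)^{|P|}\sum_{\text{trees on }P}\ \prod_{jj'\in\text{tree}}u(j-j').
\end{equation}
There are $k^{k-2}$ labeled trees on $k$ points, so
\begin{equation}\label{eq:KP}
\sum_{P\ni j}\bar\rho(P)\,e^{|P|}\le\sum_{k\ge1}\big(\epsilon e^{U+1}\big)^k\,\frac{k^{k-2}U^{k-1}}{(k-1)!}\le\sum_{k\ge1}\big(\epsilon\,Ue^{U+2}\big)^k .
\end{equation}
The constant $U$ does not depend on $\epsilon$. We choose $\epsilon$ so that the last sum is at most $7^{-3}$, and take $\zeta_*$ from Lemma 3.

\textbf{Proof of Theorem 1.---} Each cell is equal or adjacent to at most $7^3$ cells. By Eq.\,\eqref{eq:KP}, the sum of $\bar\rho(P')e^{|P'|}$ over all $P'$ incompatible with $P$ is therefore at most $|P|$. This is the hypothesis of the Koteck\'y--Preiss theorem \cite{KP}. It states that the polymer sum in Eq.\,\eqref{eq:polymer} is then nonzero, and that its logarithm is an absolutely convergent sum over connected clusters of polymers. Moreover, the clusters incompatible with a given $P$ have total absolute weight at most $|P|$, even when $\rho$ is replaced by $\bar\rho$. Thus $\Xi\neq0$ and
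\begin{equation}\label{eq:logbound}
\big|L^{-3}\ln(\Xi/\Xi^\emptyset)\big|\le1 .
\end{equation}
Each $\rho(P)$ is a uniformly convergent series of functions analytic in $(z,\zeta,\alpha)$, so the logarithm is analytic.

Now move a fixed polymer far from the walls. Then $E_P$ no longer depends on $L$, and $K$ converges in trace norm to its infinite-volume form (Appendix~\ref{app:kernel}). So $\rho(P)$ tends to a translation-invariant limit. Share the weight of each cluster equally among its cells. Dominated convergence, with the majorant $\bar\rho$, shows that $L^{-3}\ln(\Xi/\Xi^\emptyset)$ converges. The limit is analytic by Eq.\,\eqref{eq:logbound} and Vitali's theorem. It vanishes at $\zeta=0$, and Cauchy's estimate gives $|b_M|\le\zeta_*^{-M}$. The ideal gas $\Xi^\emptyset$ supplies the first term of Eq.\,\eqref{eq:series}.\eop

\textbf{Proof of the Corollary.---} Let $z_0>0$ be the fugacity of the ideal gas at density $n$. Take for $\cK$ a small disc around $z_0$, and take $\alpha_0>\max I$. The densities are $n=z\partial_z\cP$ and $n_I=\zeta\partial_\zeta\cP$. At $\zeta=0$ their Jacobian with respect to $(z,\zeta)$ is triangular. One diagonal entry is the ideal-gas derivative $\partial_zn>0$, and the other is $b_1$.

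The form $q_\alpha$ extends the free kinetic form, so by the min--max principle the interaction lowers every eigenvalue. Hence $b_1$ is at least its free value $(4\pi)^{-3/2}$. The analytic implicit function theorem and the compactness of $I$ now give analytic fugacities $z$ and $\zeta$ for all $n_I$ below some $n_*>0$. Since $p$ is convex in the chemical potentials, this stationary point attains the supremum in the Legendre transform. Thus $f=\mu n+\mu_In_I-p$ is analytic. Analyticity in $T$ follows by scaling.\eop

\section{Raman spectra and contact}\label{sec:observables}

\textbf{Spectrum in imaginary time.---} We keep $T=1$. The Laplace transform of the spectrum is
\begin{equation}\label{eq:laplace}
\cL_L(\tau)=\int d\omega\,e^{-\tau\omega}\cA_L(\omega)
=\frac1{L^3\,\Xi}\int d^3y\,d^3y'\,m_\tau(\yv,\yv')\Tr\big[z^N\zeta^Me^{-(1-\tau)H}d^\dagger(\yv)e^{-\tau H}d(\yv')\big].
\end{equation}
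Here $d$ is the impurity field and $m_\tau$ is the Gaussian kernel of $e^{-\tau(\kv+\qr)^2}$. Let $\tau$ be real with $1/4\le\tau\le3/4$. The right side then also makes sense for complex parameters, and $\sum_{j'}\|1_{Q_j}m_\tau1_{Q_{j'}}\|_1$ is bounded uniformly in $\tau$ and $j$.

We repeat Section~\ref{sec:expansion} for the trace in Eq.\,\eqref{eq:laplace}, with the impurity fields restricted to $\Omega(Y)$. Lemma 4 is unchanged, because $\bS$ commutes with $d$. In Lemma 3, an impurity field supported in $Q_j$ comes with the projector onto state $\ket1$ of flag $j$. It commutes with all but at most $27$ terms of $\Phi$, so conjugation by $e^\Phi$ increases its norm by a factor of at most $e^{27\kappa}$. The change of $M$ by one between the two fields costs a further factor $e^{D_1\kappa^2}$. Both factors are independent of $X$.

Each component conserves its number of impurities, so the two fields must lie in the same component. The polymer that contains them has a modified weight $\rho^*(P)$, bounded by a constant times $|P|\bar\rho(P)$. Therefore
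\begin{equation}
\cL_L(\tau)=\frac1{L^3}\sum_P\rho^*(P)\,R(P).
\end{equation}
Here $R(P)$ is the polymer sum restricted to polymers compatible with $P$, divided by the full sum. The Koteck\'y--Preiss theorem gives $|R(P)|\le e^{|P|}$. By Eq.\,\eqref{eq:KP}, $\cL_L(\tau)$ is bounded uniformly in $L$, in $\tau$ and on the domain \eqref{eq:domain}. As before, it is analytic in the parameters and converges as $L\to\infty$.

\textbf{Proof of Theorem 2.---} For physical parameters $\cA_L\ge0$, so $|\cL_L(\tau)|\le\cL_L(\re\tau)$. Thus $\cL_L$ is uniformly bounded in the strip $1/4\le\re\tau\le3/4$, and it converges inside the strip by Vitali's theorem. The resolved spectrum is
\begin{equation}\label{eq:resolved}
\cA_{L,\sigma}(\omega)=\frac1{2\pi i}\int_{\re\tau=1/2}d\tau\,e^{\tau\omega+\sigma^2\tau^2/2}\,\cL_L(\tau),
\end{equation}
so it converges too.

For smoothness we follow Bernstein's classical argument for separately analytic functions. Let $t_k(\tau)$ be the $k$-th Chebyshev coefficient of $\cL_L(\tau)$ as a function of $\alpha\in I$, with the fugacities given by the Corollary. For real $\tau$ this function is bounded and analytic in a fixed complex neighborhood of $I$. Hence $|t_k(\tau)|\le D'e^{-\delta k}$ for real $\tau$, while $|t_k(\tau)|\le D'$ in the whole strip. The constants $D'$ and $\delta>0$ do not depend on $L$ or $k$.

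On each half-strip, compare the subharmonic function $\ln|t_k/D'|$ with the harmonic function $-\delta k\sin[2\pi(\re\tau-\frac14)]\,e^{-2\pi|\operatorname{Im}\tau|}$. The Phragm\'en--Lindel\"of principle gives
\begin{equation}
\big|t_k\big(\tfrac12+iy\big)\big|\le D'\exp\big(-\delta k\,e^{-2\pi|y|}\big).
\end{equation}
Insert this in Eq.\,\eqref{eq:resolved} and split the integral at $|y|=(\ln k)/4\pi$. The Chebyshev coefficients of $\cA_{L,\sigma}(\omega)$ are then of order $e^{-\delta\sqrt k}+e^{-\sigma^2(\ln k)^2/32\pi^2}$, uniformly in $L$ and locally uniformly in $\omega$. This decays faster than any power of $k$. Derivatives in $\omega$ only insert powers of $\tau$, which preserves that property. The limit is therefore infinitely differentiable.\eop

\textbf{Proof of Theorem 3.---} By the Gibbs variational principle and Eq.\,\eqref{eq:linear}, $T\ln\Xi$ is a supremum of affine functions of $(T,\mu,\mu_I,\alpha)$. So $p$ is jointly convex in these four variables. It follows that
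\begin{equation}
e(s,n,n_I,\alpha)=\sup_{T>0,\,\mu,\,\mu_I}\big[Ts+\mu n+\mu_In_I-p(T,\mu,\mu_I,\alpha)\big]
\end{equation}
is convex in $(s,n,n_I)$ and concave in $\alpha$. It is finite, because $p$ is finite and at least as large as the ideal-gas pressure.

Fix $(s,n,n_I)$ and write $e(\alpha)$. Rescaling lengths gives
\begin{equation}
e(ts,tn,tn_I,\alpha)=t^{5/3}e\big(\alpha t^{-1/3}\big),
\end{equation}
and the left side is convex in $t>0$. For $\alpha\ne0$, differentiating twice in the sense of distributions gives $\alpha^2e''-6\alpha e'+10e\ge0$. Together with concavity,
\begin{equation}
0\le-e''\le\frac{10e-6\alpha e'}{\alpha^2}.
\end{equation}
The right side is locally bounded, so $e'$ is locally Lipschitz. Substituting $\partial_\eta\mathcal E=-xC/\pi$ gives Eq.\,\eqref{eq:slope}.\eop

For a smooth equation of state, the lower bound and the scaling relation between this slope and the adiabatic compressibility are due to Taylor and Randeria \cite{Taylor2010}. What we add is that the two convexity properties force continuity without any smoothness assumption.

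\section{Discussion}\label{sec:discussion}

We have shown that a smooth polaron--molecule crossover, observed and modeled in Ref.~\cite{Ness2020}, is an exact property of the zero-range Fermi gas at positive temperature and sufficiently low, nonzero impurity density. The proof keeps all particle-hole excitations and all interactions between impurities, and it does not assume that quasiparticles exist. It also shows that single-impurity thermodynamics, which is encoded in $b_1$, is the first term of a convergent series. The contact per impurity therefore differs from its single-impurity value by a term of order $n_I$.

These results have definite limits. The constants in our estimates are far from optimal, and we do not claim that $n_*$ reaches the local concentrations of about $0.2$ used in Ref.~\cite{Ness2020} at $T\approx0.2\,T_F$. Some threshold is expected, since phase separation is predicted at low temperature \cite{Pilati2008,Parish2021}. At the experimental concentration we prove only Theorem 3, which concerns the contact of a homogeneous gas in equilibrium. Theorem 2 applies to the resolved spectrum itself, whereas a quasiparticle weight extracted from it also depends on the fit model. We do not address the existence of the single-impurity transition at zero temperature.

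Equation~\eqref{eq:slope} contains only the contact, the energy and the concentration, so it can be tested in a box trap. It also shows that a continuous contact in an adiabatic sweep is compatible with phase separation. Telling a homogeneous mixture of polarons and molecules from a separated state thus requires further information, such as density profiles or a kink in $C$. On the theoretical side, the main open problem is a realistic estimate of $\zeta_*$, which would give a quantitative lower bound on the solubility of impurities in a Fermi sea.

\appendix

\section{Properties of the zero-range form}\label{app:form}

\textbf{Momentum representation.---} Let $\kv_i$ and $\pv_j$ be the majority and impurity momenta, and let $E=\lambda+\sum_ik_i^2+\sum_jp_j^2$ with $\lambda>0$. Let $s_{ij}=(2\pi)^{-3/2}\hat\xi_{ij}(\kv_i+\pv_j,\dots)$ be the Fourier transform of $\xi_{ij}\,\delta(\xv_i-\yv_j)$, where the dots stand for the momenta of the other atoms. The STM domain consists of the antisymmetric functions $\hat\psi=\hat\varphi+E^{-1}\sum s_{ij}$ with $\varphi\in H^1$ and $\xi_{ij}\in H^{1/2}$. Expanding the square in Eqs.\,(1.3)--(1.7) of Ref.~\cite{Goto2026}, the STM form at $\alpha=0$ reads
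\begin{equation}\label{eq:STM}
q_0(\psi)+\lambda\|\psi\|^2=\int\Big[E|\hat\psi|^2-2\re\hat\psi^*\sum_{ij}s_{ij}+\frac1E\sum_{ij}|s_{ij}|^2\Big]
+\frac1{8\sqrt2\,\pi}\sum_{ij}\int\sqrt{E_{ij}}\,|\hat\xi_{ij}|^2 .
\end{equation}
Here $E_{ij}$ is $E$ with $k_i^2+p_j^2$ replaced by $|\kv_i+\pv_j|^2/2$. The bracket is integrable as a whole, and $q_0$ does not depend on $\lambda$.

To compare with Eq.\,\eqref{eq:form}, let $\cD_0\subset\cD$ consist of the functions that equal $\xi_{ij}/8\pi r_{ij}$ exactly near each $r_{ij}=0$. Their pointwise Laplacian is square integrable, and they obey the Bethe--Peierls condition with $\alpha=0$. They therefore lie in the domain of the STM operator \cite{DellAntonio1994}, and the STM form equals $\braket{\psi|-\nabla^2\psi}$. Partial integration gives the same value for Eq.\,\eqref{eq:form}.

A general $\psi\in\cD$ is $\psi_0+\varphi$, with $\psi_0\in\cD_0$ and $\varphi$ a bounded $H^1$ function. Equation~\eqref{eq:form} gives
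\begin{equation}
q_0(\psi)=q_0(\psi_0)+2\re\braket{\varphi|-\nabla^2\psi_0}+\|\nabla\varphi\|^2 .
\end{equation}
The sets $r_{ij}=0$ have codimension three, so $\varphi$ is an $H^1$ limit of smooth functions that vanish near them. Both forms are continuous under this limit, and hence they agree on $\cD$. This also shows that $q_0$ is closable: it is nonnegative, and on the form-dense subspace $\cD_0$ it comes from a symmetric operator.

\textbf{Smooth multipliers.---} Let $\phi_l$ be finitely many smooth real functions with bounded derivatives and $\sum_l\phi_l^2=1$. The product rule in Eq.\,\eqref{eq:form} gives the localization formula
\begin{equation}\label{eq:IMS}
\sum_lq_0(\phi_l\psi)=q_0(\psi)+\sum_l\|(\nabla\phi_l)\psi\|^2 ,
\end{equation}
which was proved for one impurity in Ref.~\cite{Moser2019}. If the $\phi_l$ are permutation symmetric, every term on the left is nonnegative. After rescaling, any bounded, smooth, real, symmetric function with bounded derivatives belongs to such a partition. Multiplication by it is therefore continuous in the form norm. This applies to each matrix element of $e^{\pm\Phi}$.

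\textbf{Noninteracting groups.---} Suppose that the atoms form two groups with no contact between them, because they occupy separated regions or because one group is a free copy. Then $H$ is the sum of the two Hamiltonians. Indeed, the forms agree on $\cD$, and it remains to approximate a product $\psi_1\psi_2$ of admissible functions by elements of $\cD$. Such a product may fail to vanish where a pair distance $r$ of the first group and a pair distance $r'$ of the second are both zero. Multiply it by a smooth cutoff that rises logarithmically from $0$ to $1$ as $(r^2+r'^2)^{1/2}$ goes from $\delta^2$ to $\delta$. The measure $|\psi_1\psi_2|^2d^3r\,d^3r'$ has a bounded density with respect to $dr\,dr'$. The error in the form is thus $O(1/|\ln\delta|)$, which vanishes as $\delta\to0$.

\section{Bound on the partition function}\label{app:kinetic}

In this appendix we prove Lemma 1. The idea is to switch off the interaction of all slow majority atoms and to apply stability to the remaining ones.

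Let $\psi\in\cD$ be normalized, and fix $k_c>0$. For $J\subset\{1,\dots,N\}$, let $\hat\psi^J$ be $\hat\psi$ restricted to the set where $|\kv_i|\le k_c$ for $i\in J$ and $|\kv_i|>k_c$ for $i\notin J$. For $i\notin J$, let $\hat\xi_{ij}^J$ be $\hat\xi_{ij}$ with the same restrictions on all majority momenta other than $\kv_i$. For $i\in J$, set $\xi_{ij}^J=0$.

The function $1_{|\kv_i|\le k_c}s_{ij}$ is square integrable. It follows that $\hat\psi^J-E^{-1}\sum s_{ij}^J$ is the Fourier transform of an $H^1$ function. For almost every value of $(\kv_i)_{i\in J}$, $\psi^J$ is therefore an antisymmetric STM state of the remaining atoms, with charges $\xi^J$.

Evaluate the right side of Eq.\,\eqref{eq:STM} on $(\psi^J,\xi^J)$. The momenta in $J$ only shift $\lambda$ by $\sum_{i\in J}k_i^2$. By Eq.\,\eqref{eq:stability}, the result is at least $\int(\lambda+\sum_{i\in J}k_i^2)|\hat\psi^J|^2$. Now sum over $J$, using the pointwise identities
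\begin{equation}
\sum_J|\hat\psi^J|^2=|\hat\psi|^2,\qquad\sum_J|\hat\xi_{ij}^J|^2=|\hat\xi_{ij}|^2,\qquad
\sum_J\hat\psi^{J*}s_{ij}^J=1_{|\kv_i|>k_c}\hat\psi^*s_{ij}.
\end{equation}
This gives
\begin{equation}
\Big\langle\sum_ik_i^2\,1_{|\kv_i|\le k_c}\Big\rangle\le q_0(\psi)+2\re\sum_{ij}\int1_{|\kv_i|\le k_c}\hat\psi^*s_{ij}.
\end{equation}

Each integral on the right is the overlap of $\xi_{ij}$ with $\int d^3x_i\,o(\yv_j-\xv_i)\psi$, where $o$ is the kernel of the projection onto $|\kv|\le k_c$. At fixed $\yv_j$, the Pauli principle allows at most one majority atom in the orbital $o(\yv_j-\cdot)$, whose squared norm is $k_c^3/6\pi^2$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:lowk}
\Big\langle\sum_ik_i^2\,1_{|\kv_i|\le k_c}\Big\rangle\le q_0(\psi)+2\|\xi\|\Big(\frac{Mk_c^3}{6\pi^2}\Big)^{1/2}.
\end{equation}

Recall that $\|\xi\|^2\le8\pi(q_0+4M)$. For $k_c\ge1$, the mean number of majority atoms with $k_c/2<|\kv|\le k_c$ is thus at most $Dk_c^{-1/2}(q_0+M)$. Multiply by $k_c^{1/4}$ and sum over $k_c=2,4,8,\dots$. Atoms with $|\kv|\le1$ contribute at most $N$ to $\sum_i|\kv_i|^{1/4}$. The same argument applies to the impurities. Finally, $q_\alpha=\frac12q_0+\frac12q_{2\alpha}\ge\frac12q_0-8\alpha_0^2M$. Altogether,
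\begin{equation}\label{eq:fractional}
q_\alpha(\psi)\ge\frac1D\Big\langle\sum_i|\kv_i|^{1/4}+\sum_j|\pv_j|^{1/4}\Big\rangle-D(N+M).
\end{equation}

By Fatou's lemma this extends to the closed form. By Rellich's theorem, the form domain in a bounded region then embeds compactly in the Hilbert space at fixed $N$ and $M$, so the spectrum is discrete. Apply Eq.\,\eqref{eq:fractional} and Jensen's inequality to each eigenfunction, and sum over the eigenfunctions. This gives
\begin{equation}
\Tr e^{-tH+\nu(N+M)}\le\Big[\det\big(1+e^{\nu+tD}\,1_\Omega e^{-t|\kv|^{1/4}/D}1_\Omega\big)\Big]^2
\le\exp\Big[2e^{\nu+tD}|\Omega|\int\frac{d^3k}{(2\pi)^3}e^{-t|\kv|^{1/4}/D}\Big].
\end{equation}
The integral is finite, which proves Lemma 1.\eop

\section{Decay of the hybridization kernel}\label{app:kernel}

In infinite space and for $0<t\le2$, the operator $e^{-th}(1+ze^{-h})^{-1}$ has the kernel
\begin{equation}
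\frac{e^{-|\xv|^2/4t}}{(4\pi t)^{3/2}}-z\int\frac{d^3k}{(2\pi)^3}\,\frac{e^{i\kv\cdot\xv-(1+t)k^2}}{1+ze^{-k^2}} .
\end{equation}
For $z\in\cK$, the denominator stays away from zero for real $\kv$, and hence also for $|\operatorname{Im}\kv|\le1/D$. A shift of the contour shows that every derivative of the second term decays like $e^{-|\xv|/D}$. For $|\xv|\ge1/7$ the same is true of the first term, uniformly in $t$.

The kernel in $\Lambda$ is the signed sum over mirror images of the source point. No image is closer than the source itself, and each reflected box contains one image. The bounds therefore hold in $\Lambda$, uniformly in $L\ge1$. The image terms vanish as the distance to the walls grows.

The kernel of $K(\tau)$ is obtained by applying a first-order differential operator in each variable. The coefficients of these two operators have bounded derivatives, and their supports are at least $1/7$ apart. So $K(\tau;\xv,\xv')$ is smooth up to the walls, and each of its derivatives is $O(e^{-|\xv-\xv'|/D})$. Each set $\{j\}^+$ is a rectangular box with sides between $1$ and $3$. A smooth kernel on a product of such boxes can be extended and expanded in a Fourier series, which bounds its trace norm by finitely many of its derivatives. This proves Eq.\,\eqref{eq:Kbound} and the convergence of $K$ far from the walls.

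\section{Justification of the change of bath}\label{app:similarity}

Here $L$, $X$ and $Y$ are fixed, and constants may depend on them.

\textbf{Similarity.---} Fix the total particle numbers. The operators $\bS^\dagger$ and $\bS^{-1}$ map the space $\cD$ of $H^{\mathsf B}$ onto that of $H^{\mathsf A}$. On the former space,
\begin{equation}\label{eq:formid}
q_\alpha^{\mathsf A}(\bS^\dagger\psi',\bS^{-1}\psi)=q_\alpha^{\mathsf B}(\psi',\psi)+\braket{\psi'|W\psi}.
\end{equation}
To see this, take $r<1/7$ in Eq.\,\eqref{eq:form}. In each surface term, $S$ exchanges the copies for the atom in contact and cancels for all other atoms. In the volume term, the extra contributions are supported where a majority atom lies on a shell. That atom is then away from all excised spheres, so partial integration in its position gives Eq.\,\eqref{eq:ShS} with no boundary term.

Both maps and their inverses are continuous in the form norms. To check this, use Eq.\,\eqref{eq:IMS} to localize each majority atom either within distance $1/7$ of $X$ or beyond distance $1/14$. In each piece, $q_0$ is a sum of two nonnegative terms. The first is the zero-range form of the inner atoms and the impurities, at fixed positions of the outer atoms. The second is the ordinary kinetic energy of the outer atoms. The map $\bS$ exchanges the copies of the inner atoms and multiplies by a smooth invertible matrix that depends only on the outer positions. It is therefore bounded on both terms, up to a multiple of $\|\psi\|^2$.

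The operators $w_1$ and $w_2$ are of first order, and in $W$ their derivatives can be placed on copy $\mathsf A$. This copy is free in $H^{\mathsf B}$, with kinetic energy $H_0^{\mathsf A}$. Hence, for every $\delta>0$,
\begin{equation}\label{eq:Wbound}
|\braket{\psi|W\psi}|\le\delta\braket{\psi|H_0^{\mathsf A}|\psi}+D_\delta N\|\psi\|^2 .
\end{equation}
So $q_\alpha^{\mathsf B}+W$ is closed and sectorial on the form domain of $H^{\mathsf B}$. Equation~\eqref{eq:formid} extends to that domain, which proves Eq.\,\eqref{eq:similar}.

\textbf{Expansion in $W$.---} For $0<\vartheta<1/2$, define $W_\vartheta$ by replacing $w_l$ with $w_le^{-\vartheta h}$. These operators are trace class, so $W_\vartheta$ is bounded on Fock space. Its Dyson series converges absolutely by Lemmas 1 and 2, and Wick's theorem applies term by term. The result is the series in $\cV$, with $G$ replaced by $e^{-2\vartheta h}G$. This only shifts $t$ by $2\vartheta$ in Appendix~\ref{app:kernel}. The modified kernel therefore converges to $K(\tau)$ in trace norm with a uniform bound, and the series converges to the one in Lemma 4.

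It remains to take the same limit in the partition function. The bound \eqref{eq:Wbound} holds uniformly for $W_\vartheta$. The operators $w_l(h+1)^{-1/2}$ are bounded and $e^{-\vartheta h}\to1$ strongly. At fixed particle numbers the form domain embeds compactly in the Hilbert space, so $W_\vartheta\to W$ in norm as forms on that domain. With $A_\vartheta=H^{\mathsf B}+W_\vartheta$ and $A_0=H^{\mathsf B}+W$, it follows that $e^{-tA_\vartheta}\to e^{-tA_0}$ in operator norm for every $t>0$ \cite{Kato}.

Apply Lemma 2 with $\delta=1/2$ in Eq.\,\eqref{eq:Wbound}. Together with Lemma 1, it bounds the trace norms of $e^{-tA_\vartheta/2}$ uniformly in $\vartheta$, so $e^{-tA_\vartheta}$ converges in trace norm. The same bounds are summable over particle numbers for arbitrary fugacities. Dominated convergence completes the proof. The argument also covers the two impurity fields inserted in Eq.\,\eqref{eq:laplace}.

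\end{document}
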